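\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\pw}{\mathsf{pw}}

\title{An Upper Bound on the Pathwidth of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pathwidth of a graph is the smallest $k$ such that its vertices can be assigned intervals on a line, with adjacent vertices getting intersecting intervals and no point lying in more than $k+1$ intervals. We prove that every graph with $m$ edges has pathwidth, and hence treewidth, at most $m/7.5+O(1)$.

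How large these parameters can be as a function of $m$ is an open problem. For about twenty years the best upper bound was roughly $m/5.769$, and Gaspers \cite{Gas26} recently lowered it to $7m/48+o(m)\approx m/6.857$. Our result improves on this. It follows from a bound that holds for every degree sequence, in which a vertex of degree $d$ contributes an explicit Gaussian orthant probability. We do not determine the optimal constant.
\end{abstract}

\section{Introduction}

\subsection{Laying out a graph on a line}

A \emph{path decomposition} of a graph $G$ is a sequence of sets of vertices, called bags, with two properties: each vertex belongs to a nonempty run of consecutive bags, and the two ends of each edge belong to a common bag. Its width is the size of a largest bag minus one. The \emph{pathwidth} $\pw(G)$ is the least width of a path decomposition of $G$. It is an upper bound on the treewidth.

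Bounds on pathwidth translate directly into bounds on the cost of dynamic programming. Given a decomposition of width $k$, one can find a maximum cut, or evaluate the partition function of a two-state spin system, with $2^k\cdot\mathrm{poly}(n)$ arithmetic operations. Dense graphs have pathwidth close to their number of vertices $n$, so the interesting case is that of sparse graphs, where the natural parameter is the number of edges $m$. Let
\[
c^*=\limsup_{m\to\infty}\ \frac1m\max\{\pw(G): G\text{ has }m\text{ edges}\}.
\]
Expanders of bounded degree show that $c^*>0$. The value of $c^*$ is unknown.

\subsection{Previous work}\label{sec:previous}

The early bounds were obtained by combinatorial means. Monien and Preis \cite{MP06} proved that cubic graphs have bisection width at most $n/6+o(n)$, and Fomin and H{\o}ie \cite{FH06} deduced the same bound for their pathwidth. One can reduce a general graph to a cubic one by deleting vertices of maximum degree and suppressing vertices of degree two. In this way Kneis, M\"olle, Richter and Rossmanith \cite{KMRR09} showed that $c^*\le 13/75\approx 1/5.769$, and Scott and Sorkin \cite{SS07} obtained the same constant for treewidth. Fomin, Gaspers, Saurabh and Stepanov \cite{FGSS09} gave a version for degree sequences, in which vertices of degree $3,4,5,6$ contribute $\frac16,\frac13,\frac{13}{30},\frac{23}{45}$ respectively.

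A separate line of work uses Gaussian processes to build independent sets and small bisections in regular graphs of large girth. See Cs\'oka, Gerencs\'er, Harangi and Vir\'ag \cite{CGHV15} and Lyons \cite{Lyo17}.

The closest work to ours is that of Gaspers \cite{Gas26}, who constructs path decompositions of sparse graphs by Gaussian sweeps. He proves a bound in terms of the degree sequence and deduces that
\[
\pw(G)\le \frac{7}{48}\,m+o(m),
\]
the worst degree being $6$. To our knowledge, $c^*\le 7/48\approx 0.1458$ is the best bound prior to this paper. Credit for using a Gaussian sweep to bound pathwidth belongs to \cite{Gas26}.

\subsection{Our result}

We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that every graph $G$ with $m$ edges satisfies
\[
\pw(G)\le \frac{m}{7.5}+C .
\]
More precisely, $c^*\le 0.132$.
\end{theorem}

This is a consequence of a bound that accounts for each degree separately. For $d\ge2$, let
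\begin{equation}\label{eq:rho}
\rho_d=\frac1{\sqrt{d-1}}+\frac{d-2}{2(d-1)}=1-\frac12\left(1-\frac1{\sqrt{d-1}}\right)^2 .
\end{equation}
Let $\kappa_d$ be the probability that $d$ jointly Gaussian standard variables, every two of which have correlation $\rho_d$, do not all have the same sign. Note that $\rho_2=1$, so $\kappa_2=0$. We also set $\kappa_0=\kappa_1=0$.

\begin{theorem}\label{thm:degrees}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every graph $G$ on $n$ vertices satisfies
\[
\pw(G)\le\sum_{v\in V(G)}\kappa_{\deg(v)}+\varepsilon n+C_\varepsilon .
\]
\end{theorem}

For example, large graphs of maximum degree $4$, $5$ and $6$ have pathwidth at most $0.247n$, $0.330n$ and $0.396n$ respectively. Neither theorem assumes regularity or large girth. The decompositions come from a simple randomized procedure.

The constant $0.132$ uses the numerical values of a few one-dimensional integrals. We also give a closed-form estimate of these integrals. It can be checked against standard tables and by itself yields $m/7.4+O(1)$.

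Our result falls short of determining $c^*$. A standard first moment calculation, included as Proposition~\ref{prop:lower}, leaves the range
\[
0.083<\frac1{12}\le c^*\le 0.132 .
\]

\subsection{Overview of the proof}

We give each \emph{edge} $e$ a random real number $X_e$, and give each vertex the smallest interval containing the numbers of its edges. Adjacent vertices then receive intersecting intervals whatever the numbers are, so there are no conflicts to repair. A vertex is in the bag at position $t$ only if it has an edge with value at most $t$ and an edge with value at least $t$. The task is therefore to make the values around each vertex nearly equal, while keeping the values of distant edges independent. There are three steps.

\subsubsection*{Correlating the edges at a vertex}

For each edge $e$, consider a non-backtracking walk that starts along $e$ in a random direction and runs for a random, bounded number of steps. The square root of the distribution of its final position is a unit vector $w_e$. We show in Lemma~\ref{lem:vectors} that $\langle w_e,w_f\rangle$ is essentially at least $\rho_d$ whenever $e$ and $f$ meet at a vertex of degree $d$.

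Square roots of walk distributions are in the spirit of the test vectors for the Alon--Boppana bound \cite{Nil91}. For us it matters that the estimate depends only on the degree of the common vertex. It follows from one application of the Cauchy--Schwarz inequality, and short cycles or irregularity elsewhere in the graph play no role.

\subsubsection*{The cost of a single vertex}

Let $X_e$ be the inner product of $w_e$ with a standard Gaussian vector. By Slepian's inequality, a vertex is most likely to lie in a given bag when all correlations among its edges are as small as allowed. In that case the worst position is $t=0$, and the probability is $\kappa_d$. This is Lemma~\ref{lem:vertex}.

\subsubsection*{Controlling all bags at once}

If the degrees are bounded, whether a vertex lies in a bag is independent of the corresponding events for all but a bounded number of other vertices. Chebyshev's inequality then controls all bags simultaneously, after we cut the line into a bounded number of pieces. Vertices of large degree are placed in every bag. The details are in Section~\ref{sec:complete}.

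\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. A \emph{standard Gaussian family} is a collection of jointly Gaussian variables, each with mean $0$ and variance $1$. For a probability distribution $\mu$ on a finite set, $\sqrt\mu$ denotes the unit vector whose coordinates are $\sqrt{\mu(a)}$.

We use two elementary properties of pathwidth.

\begin{fact}\label{fact:intervals}
Let $G$ be a graph.
\begin{enumerate}
\item Suppose that each vertex $v$ has a nonempty compact interval $I_v\subseteq\R$, and that $I_u\cap I_v\neq\emptyset$ for each edge $uv$. Then $\pw(G)\le\max_{t\in\R}|\{v:t\in I_v\}|$.
\item For every set of vertices $U$, we have $\pw(G)\le\pw(G-U)+|U|$.
\end{enumerate}
\end{fact}

\begin{proof}
For the first item, take the bags $\{v:t\in I_v\}$ as $t$ runs through the endpoints of the intervals in increasing order. For the second, add $U$ to each bag of a decomposition of $G-U$.
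\end{proof}

The only nontrivial result we need is the following comparison inequality.

\begin{fact}[Slepian \cite{Sle62}]\label{fact:slepian}
Let $X_1,\dots,X_d$ and $Y_1,\dots,Y_d$ be standard Gaussian families with $\E[X_iX_j]\ge\E[Y_iY_j]$ for all $i,j$. Then for every $t\in\R$,
\[
\Pr[\max_i X_i<t]\ \ge\ \Pr[\max_i Y_i<t].
\]
By symmetry, also $\Pr[\min_i X_i>t]\ge\Pr[\min_i Y_i>t]$.
\end{fact}

\subsection*{Orthant probabilities}

\begin{definition}
For $d\ge2$ and $0<\rho\le1$, let $\kappa(d,\rho)$ be the probability that a standard Gaussian family $Y_1,\dots,Y_d$ with all pairwise correlations equal to $\rho$ takes both signs. Thus $\kappa_d=\kappa(d,\rho_d)$.
\end{definition}

Such a family can be written as $Y_i=\sqrt\rho\,Z+\sqrt{1-\rho}\,\xi_i$, where $Z,\xi_1,\dots,\xi_d$ are independent standard normal variables. Put $\lambda=\sqrt{(1-\rho)/\rho}$ and $M_d=\max_i\xi_i$. All the $Y_i$ are negative exactly when $Z<-\lambda M_d$. Therefore
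\begin{equation}\label{eq:integral}
\kappa(d,\rho)=\E\big[2\Phi(\lambda M_d)-1\big]
=d\int_{-\infty}^{\infty}\big(2\Phi(\lambda u)-1\big)\,\Phi(u)^{d-1}\varphi(u)\,du .
\end{equation}
In particular, $\kappa(d,\rho)$ is continuous in $\rho$ on $(0,1]$.

\begin{lemma}\label{lem:monotone}
The sequence $\kappa_d$ is nondecreasing and tends to $1$.
\end{lemma}

\begin{proof}
By definition $\kappa(d,\rho)$ is nondecreasing in $d$, and by Fact~\ref{fact:slepian} it is nonincreasing in $\rho$. The second expression in \eqref{eq:rho} shows that $\rho_d$ decreases with $d$. This proves monotonicity. For $d\ge3$ we get $\kappa_d\ge\kappa(d,\rho_3)$. The latter tends to $1$ by \eqref{eq:integral}, because $\rho_3<1$ and $M_d\to\infty$ in probability.
\end{proof}

\section{An upper bound on pathwidth}\label{sec:main}

We first construct the random values on the edges, then bound the contribution of one vertex, and finally put the two together.

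\subsection{Correlating the edges at a vertex}

A \emph{dart} of $G$ is an ordered pair $(u,v)$ such that $uv$ is an edge. Let $A$ be the set of darts.

\begin{lemma}\label{lem:vectors}
For every graph $G$ and integer $\ell\ge1$ there are unit vectors $w_e\in\R^A$, one for each edge $e$, with the following properties.
\begin{enumerate}
\item If $v$ is an end of $e$, then $w_e$ is supported on darts both of whose ends are within distance $\ell$ of $v$.
\item If two edges $e\ne f$ meet at a vertex of degree $d$, then
\[
\langle w_e,w_f\rangle\ge\rho_d-\frac{2}{\sqrt\ell}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of the following Markov chain on $A$. If $\deg(v)\ge2$, the chain moves from $(u,v)$ to $(v,u')$, where $u'$ is a uniformly random neighbor of $v$ other than $u$. If $\deg(v)=1$, it moves from $(u,v)$ to $(v,u)$. For a dart $a$ and an edge $e=uv$, define the probability distributions
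\[
\nu_a=\frac1\ell\sum_{s=0}^{\ell-1}\delta_aP^s,
\qquad
\mu_e=\frac12\left(\nu_{(u,v)}+\nu_{(v,u)}\right),
\]
where $\delta_a$ is the point mass at $a$, viewed as a row vector. Let $w_e=\sqrt{\mu_e}$. The walks make at most $\ell-1$ steps, which gives the first property.

Since $P$ commutes with its powers, $\nu_aP=\sum_bP(a,b)\nu_b$. Moreover $\nu_a-\nu_aP=(\delta_a-\delta_aP^\ell)/\ell$. Hence
\begin{equation}\label{eq:recursion}
\Big\|\nu_a-\sum_bP(a,b)\,\nu_b\Big\|_1\le\frac2\ell .
\end{equation}

Now fix a vertex $v$ of degree $d\ge2$, with neighbors $u_1,\dots,u_d$. Write $e_i=vu_i$ and $\sigma_j=\nu_{(v,u_j)}$. Define
\[
\tilde\mu_i=\sum_{j=1}^dp_{ij}\,\sigma_j,
\qquad\text{where}\qquad
p_{ii}=\frac12,\quad p_{ij}=\frac1{2(d-1)}\ \text{ for }j\ne i .
\]
We have $\mu_{e_i}=\frac12\sigma_i+\frac12\nu_{(u_i,v)}$. Applying \eqref{eq:recursion} to the dart $(u_i,v)$ gives $\|\mu_{e_i}-\tilde\mu_i\|_1\le1/\ell$. As $(\sqrt x-\sqrt y)^2\le|x-y|$ for $x,y\ge0$, it follows that
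\begin{equation}\label{eq:close}
\big\|w_{e_i}-\sqrt{\tilde\mu_i}\big\|_2\le\frac1{\sqrt\ell}.
\end{equation}

Let $i\ne k$. For each dart $a$, the Cauchy--Schwarz inequality gives
\[
\sqrt{\tilde\mu_i(a)\,\tilde\mu_k(a)}
=\Big(\sum_jp_{ij}\sigma_j(a)\Big)^{1/2}\Big(\sum_jp_{kj}\sigma_j(a)\Big)^{1/2}
\ge\sum_j\sqrt{p_{ij}p_{kj}}\ \sigma_j(a).
\]
Each $\sigma_j$ has total mass $1$, so summing over $a$ yields
\[
\big\langle\sqrt{\tilde\mu_i},\sqrt{\tilde\mu_k}\big\rangle
\ge\sum_j\sqrt{p_{ij}p_{kj}}
=2\sqrt{\frac1{4(d-1)}}+\frac{d-2}{2(d-1)}=\rho_d .
\]
All the vectors involved have norm one. By \eqref{eq:close}, replacing $\sqrt{\tilde\mu_i}$ and $\sqrt{\tilde\mu_k}$ with $w_{e_i}$ and $w_{e_k}$ changes the inner product by at most $2/\sqrt\ell$.
\end{proof}

\begin{remark}
The number $\rho_d$ equals $(d-2+2\sqrt{d-1})/(2d-2)$, which is the normalized spectral radius of the line graph of the infinite $d$-regular tree. Thus the lemma matches the tree value at each vertex of an arbitrary graph, using only that vertex's own degree.
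\end{remark}

\subsection{The cost of a single vertex}

The next lemma needs only a lower bound on the correlations, which is what Lemma~\ref{lem:vectors} provides.

\begin{lemma}\label{lem:vertex}
Let $d\ge2$ and $0<\rho<1$. Let $X_1,\dots,X_d$ be a standard Gaussian family in which all pairwise correlations are at least $\rho$. Then for every $t\in\R$,
\[
\Pr\big[\min_iX_i\le t\le\max_iX_i\big]\le\kappa(d,\rho).
\]
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_d$ be a standard Gaussian family with all pairwise correlations equal to $\rho$, and let $F$ be the distribution function of $\max_iY_i$. The probability in the statement equals
\[
1-\Pr[\max_iX_i<t]-\Pr[\min_iX_i>t].
\]
By Fact~\ref{fact:slepian} and symmetry, it is at most $p(t):=1-F(t)-F(-t)$. The function $p$ is even, and $p(0)=\kappa(d,\rho)$. It remains to show that $p$ is nonincreasing on $[0,\infty)$.

The variables $Y_i-\rho Y_1$, for $2\le i\le d$, are jointly independent of $Y_1$. Let $K$ be the distribution function of their maximum. The $Y_i$ are exchangeable and almost surely distinct, so the density of $\max_iY_i$ is
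\[
F'(t)=d\,\varphi(t)\Pr[Y_2,\dots,Y_d<t\mid Y_1=t]=d\,\varphi(t)\,K\big((1-\rho)t\big).
\]
Since $K$ is nondecreasing and $\varphi$ is even, for $t\ge0$ we obtain
\[
p'(t)=d\,\varphi(t)\Big(K\big(-(1-\rho)t\big)-K\big((1-\rho)t\big)\Big)\le0 .\qedhere
\]
\end{proof}

We also record an estimate for $\kappa(d,\rho)$ that involves no integration beyond the tabulated numbers $\E[M_d]$.

\begin{lemma}\label{lem:closed}
With $\lambda=\sqrt{(1-\rho)/\rho}$,
\[
\kappa(d,\rho)\le 2\Phi\left(\frac{\lambda\,\E[M_d]}{\sqrt{1+\lambda^2/d}}\right)-1 .
\]
\end{lemma}

\begin{proof}
Write $M_d=\bar\xi+D$, where $\bar\xi$ is the average of $\xi_1,\dots,\xi_d$. Then $\bar\xi$ is normal with mean $0$ and variance $1/d$. The variable $D=\max_i(\xi_i-\bar\xi)$ is nonnegative, is independent of $\bar\xi$, and has mean $\E[M_d]$. Averaging over $\bar\xi$ first,
\[
\E\big[\Phi(\lambda M_d)\big]=\E\left[\Phi\left(\frac{\lambda D}{\sqrt{1+\lambda^2/d}}\right)\right].
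\]
As $\Phi$ is concave on $[0,\infty)$, the claim follows from Jensen's inequality and \eqref{eq:integral}.
\end{proof}

Table~\ref{tab:values} lists the values that we need.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c|c|c|c}
$d$ & $\rho_d$ & $\E[M_d]$ & $\kappa_d$, from \eqref{eq:integral} & bound of Lemma~\ref{lem:closed} & $0.066\,d$\\\hline
3 & 0.95711 & 0.84628 & 0.1404 & 0.1412 & 0.198\\
4 & 0.91068 & 1.02938 & 0.2469 & 0.2499 & 0.264\\
5 & 0.87500 & 1.16296 & 0.3296 & 0.3353 & 0.330\\
6 & 0.84721 & 1.26721 & 0.3958 & 0.4041 & 0.396\\
7 & 0.82491 & 1.35218 & 0.4501 & 0.4606 & 0.462
\end{tabular}
\caption{The coefficients for degrees $3$ to $7$. The fourth column is obtained by numerical quadrature. The fourth and fifth columns are rounded up.}\label{tab:values}
\end{table}

\subsection{Completing the proof of Theorem~\ref{thm:main}}\label{sec:complete}

We prove Theorem~\ref{thm:degrees} first, and then optimize over the degrees.

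\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
Fix $\varepsilon>0$ and let $\eta=\varepsilon/4$. By Lemma~\ref{lem:monotone}, there is a $\Delta\ge2$ such that $\kappa_d\ge1-\eta$ for all $d>\Delta$. By continuity, there is an $\ell\ge100$ such that
\[
\kappa\big(d,\rho_d-2/\sqrt\ell\big)\le\kappa_d+\eta\qquad\text{for }2\le d\le\Delta .
\]
The correlations appearing here lie in $(0,1)$, since $\rho_d>1/2$. Let $k=\lceil\Delta/\eta\rceil$. Partition $\R$ into intervals $J_1,\dots,J_k$, each of standard Gaussian measure $1/k$, and choose a point $t_j\in J_j$ for every $j$. All these choices depend only on $\varepsilon$.

Let $U$ be the set of vertices of $G$ of degree greater than $\Delta$. Let $H$ be obtained from $G-U$ by removing its isolated vertices, which does not affect pathwidth. We may assume that $H$ is nonempty, since otherwise $\pw(G)\le|U|$ and \eqref{eq:U} below suffices.

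Apply Lemma~\ref{lem:vectors} to $H$. Take independent standard normal variables $Z_a$, one for each dart of $H$, and define
\[
X_e=\sum_aw_e(a)Z_a,
\qquad
I_v=\Big[\min_{e\ni v}X_e,\ \max_{e\ni v}X_e\Big].
\]
The $X_e$ form a standard Gaussian family with $\E[X_eX_f]=\langle w_e,w_f\rangle$. For each edge $e=uv$, the point $X_e$ lies in both $I_u$ and $I_v$. Let $N_j$ be the number of vertices $v$ of $H$ such that $I_v$ meets $J_j$. By Fact~\ref{fact:intervals}, for every outcome,
\begin{equation}\label{eq:max}
\pw(H)\le\max_{1\le j\le k}N_j .
\end{equation}

We bound the expectation of $N_j$. Let $v$ have degree $d$ in $H$. If $I_v$ meets $J_j$, then either an endpoint of $I_v$ lies in $J_j$, or $I_v$ contains all of $J_j$ and in particular contains $t_j$. The first event has probability at most $d/k\le\eta$. For $d\ge2$, Lemmas~\ref{lem:vectors} and~\ref{lem:vertex} show that the second has probability at most $\kappa_d+\eta$. For $d=1$ the second event cannot occur, because $I_v$ is a single point. Therefore
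\[
\E[N_j]\le\sum_{v\in V(H)}\kappa_{\deg_H(v)}+2\eta n .
\]

Next we bound the variance. By the first property in Lemma~\ref{lem:vectors}, the intervals of two vertices at distance greater than $2\ell$ in $H$ depend on disjoint sets of the variables $Z_a$. Such intervals are independent. At most $\Delta^{2\ell+1}$ vertices are within distance $2\ell$ of a given vertex, so $\mathrm{Var}(N_j)\le\Delta^{2\ell+1}n$. Chebyshev's inequality and a union bound give
\[
\Pr\big[N_j>\E[N_j]+\eta n\text{ for some }j\big]\le\frac{k\,\Delta^{2\ell+1}}{\eta^2n}.
\]
Put $C_\varepsilon=2k\Delta^{2\ell+1}/\eta^2$. If $n\le C_\varepsilon$, the theorem is trivial. Otherwise the probability above is less than $1/2$. Using \eqref{eq:max}, and then the monotonicity of $\kappa_d$, we conclude that
\[
\pw(H)\le\sum_{v\in V(H)}\kappa_{\deg_H(v)}+3\eta n\le\sum_{v\notin U}\kappa_{\deg_G(v)}+3\eta n .
\]
Finally, the choice of $\Delta$ ensures that
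\begin{equation}\label{eq:U}
|U|\le\sum_{v\in U}\kappa_{\deg_G(v)}+\eta n .
\end{equation}
Adding the last two inequalities and applying Fact~\ref{fact:intervals} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $m$ edges. As long as the current graph has a vertex of degree at least $8$, delete such a vertex. Say that $r$ vertices are deleted in this way. Remove the isolated vertices as well, and call the resulting graph $G'$. It has maximum degree at most $7$, it has $m'\le m-8r$ edges, and it has at most $2m'$ vertices.

Table~\ref{tab:values} shows that $\kappa_d\le0.066\,d$ for all $d\le7$. Hence
\[
\sum_{v\in V(G')}\kappa_{\deg_{G'}(v)}\le0.066\cdot2m'=0.132\,m'.
\]
Since $8\cdot0.132>1$, we have $r\le0.132\,(m-m')$. By Fact~\ref{fact:intervals} and Theorem~\ref{thm:degrees}, for every $\varepsilon>0$,
\[
\pw(G)\le r+0.132\,m'+2\varepsilon m'+C_\varepsilon\le(0.132+2\varepsilon)\,m+C_\varepsilon .
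\]
This shows that $c^*\le0.132$. Taking $\varepsilon=1/2000$ gives the coefficient $0.133<1/7.5$.
\end{proof}

\begin{remark}
The fifth column of Table~\ref{tab:values} is at most $0.0675\,d$ in every row. The same argument with Lemma~\ref{lem:closed} in place of quadrature therefore gives $c^*\le0.135<1/7.4$.
\end{remark}

\subsection{The remaining gap}

For comparison we give a lower bound. It is a routine first moment calculation, of the kind used for the isoperimetric numbers of random regular graphs \cite{KW14}, and we claim no novelty for it.

\begin{proposition}\label{prop:lower}
$c^*\ge1/12$.
\end{proposition}

\begin{proof}
Let $n$ be a multiple of $8$. Suppose that an $n$-vertex graph has a path decomposition whose bags have size at most $n/4$. Refine the decomposition so that vertices leave one at a time, and stop when exactly $3n/8$ vertices have left. At least $3n/8$ vertices have not yet appeared. This gives a partition of the vertices into sets $L,S,R$ with relative sizes $p=(\frac38,\frac14,\frac38)$ and no edge between $L$ and $R$.

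Consider a random $6$-regular multigraph in the configuration model. Let $q$ be a symmetric $3\times3$ matrix with marginals $p$, recording the proportion of darts between each ordered pair of parts. By Stirling's formula, the expected number of partitions with these statistics is at most
\[
n^{O(1)}\exp\big(n(3h(q)-5h(p))\big),
\]
where $h$ denotes entropy with natural logarithms. We require $q_{LR}=0$. By concavity and symmetry, $h(q)$ is largest when
\[
q_{LS}=q_{RS}=x,\qquad q_{LL}=q_{RR}=\tfrac38-x,\qquad q_{SS}=\tfrac14-2x,
\]
where $x^2=(\frac38-x)(\frac14-2x)$. Thus $x=(1-\sqrt{5/8})/2$. At this point $h(q)<1.783$, while $h(p)>1.082$, so $3h(q)-5h(p)<-0.06$.

There are only polynomially many matrices $q$, so with probability tending to $1$ no such partition exists. The multigraph is simple with probability bounded away from $0$. Hence, for all large $n$ divisible by $8$, some graph with $m=3n$ edges has pathwidth at least $n/4=m/12$.
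\end{proof}

\end{document}
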